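\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\unu}{\underline{\nu}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lemmadef}[theorem]{Lemma-Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{rmk}[theorem]{Remark}

\title{De Rham epsilon factors via universal tuples of covectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

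\begin{document}
\maketitle

\begin{abstract}
We give a short construction of Groechenig's de Rham epsilon factor for a family of
tuples of $1$-forms, and prove its product formula. The forms are glued by one strictly
commutative diagram of schemes. Singular base rings are handled by pulling back from
smooth universal parameter spaces. We also show by a counterexample that the main theorem
of \emph{Higher de Rham epsilon factors} is false in the generality in which it is printed.
We prove it as printed if the base ring is regular or the ground field is algebraically
closed. Over an arbitrary base we prove it under the projective form of the admissibility
condition, and also, under the printed condition, in homotopy $K$-theory.
\end{abstract}

\tableofcontents

\section{Introduction}

By Laumon's product formula \cite{La}, the determinant of Frobenius on the cohomology of
an $\ell$-adic sheaf on a curve splits into local terms once a rational $1$-form is chosen.
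Deligne and Beilinson--Bloch--Esnault \cite{BBE} found a similar splitting for the
determinant of de Rham cohomology of a holonomic $D$-module on a curve. In higher
dimensions, a $1$-form which avoids the singular support outside a closed subset $Z$
localises the $K$-theory class of cohomology on $Z$. This is due to Beilinson \cite{Be}
for constructible sheaves and to Patel \cite{P} for $D$-modules. With a single form, $Z$
is typically a divisor. Groechenig \cite{G} uses several forms, so that $Z$ can be finite,
and lets them vary in families.

\begin{situation}\label{sit}
Let $X$ be a smooth $n$-dimensional variety over a field $k$ of characteristic $0$, let
$Z\subset X$ be closed, and let $U=X\setminus Z=\bigcup_{i=1}^mU_i$ be an open covering.
Let $A$ be a commutative $k$-algebra and $\unu=(\nu_1,\dots,\nu_m)$, where $\nu_i$ is a
section of $\Omega^1_{X_A/A}$ over $U_{i,A}$. The letters $I,J$ denote non-empty subsets of
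$\{1,\dots,m\}$, and $U_I=\bigcap_{i\in I}U_i$.
\end{situation}

We call a closed conical subset $S\subset T^*X$ \emph{admissible} if
\begin{equation}\label{adm}
\sum_{i\in I}\lambda_i\nu_i(x)\notin S
\end{equation}
for every $I$, every geometric point $x$ of $U_{I,A}$, and all scalars with
$\sum\lambda_i=1$. We call it \emph{strictly admissible} if \eqref{adm} holds for all
$(\lambda_i)\neq0$. A holonomic $D$-module is (strictly) admissible if its singular support
is. Either condition defines a Serre subcategory of holonomic modules.

\begin{theorem}\label{main}
Let the category $\Cc$ and the theory $H$ be as in one of the following cases, where $\Kb$
is algebraic $K$-theory and $KH$ is homotopy $K$-theory.
\begin{center}
\begin{tabular}{llll}
 & base & objects of $\Cc$ & $H$\\ \hline
(a) & $A$ regular noetherian & admissible modules & $\Kb$\\
(b) & $A$ arbitrary & strictly admissible modules & $\Kb$\\
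(c) & $A$ arbitrary & admissible modules & $KH$\\
(d) & $A$ arbitrary, $k$ algebraically closed & admissible modules & $\Kb$
\end{tabular}
\end{center}
Then there is a morphism of spectra $\Ec_{\unu,A}\colon K(\Cc)\to H(X_A,Z_A)$ lifting the
map $M\mapsto(0^*\gr M)\otimes_kA$ to $H(X_A)$, where $0$ is the zero section of $T^*X$.
If $X$ is proper, the square
\[
\begin{CD}
K(\Cc) @>{\Ec_{\unu,A}}>> H(X_A,Z_A)\\
@V{R\Gamma_{dR}}VV @VV{R\Gamma}V\\
K(k) @>{\otimes_kA}>> H(A)
\end{CD}
\]
commutes. In cases (a)--(c), $\Ec_{\unu,A}$ is compatible with base change in $A$.
\end{theorem}

The main theorem of Groechenig's article, \cite[Theorem 1.2]{G}, asserts that such a
square exists for admissible modules and $H=\Kb$, with $k$ and $A$ arbitrary. Each of our
four cases differs from that assertion in one respect. None of these differences can be
removed, because the assertion is false.

\begin{theorem}\label{counter}
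Let $k=\mathbb{C}((z))$. There is an instance of Situation \ref{sit}, with $X$ a projective
surface and $A$ a noetherian local ring, in which the $D$-module $\omega_X$ is admissible,
but the class of $R\Gamma_{dR}(X,\omega_X)\otimes_kA$ is not in the image of
$K_0(X_A,Z_A)\to K_0(A)$.
\end{theorem}

We regard (b) as the correct form of the theorem over a general base. The homotopies of
\cite[Construction 3.17]{G} are parametrised by projective spaces, and strictness is exactly
what keeps the linear homotopy $\sum\lambda_i\nu_i$ away from $S$ at infinity, where
$\sum\lambda_i=0$. Strictness is automatic for admissible modules when $m=1$, and it still
allows $Z$ to be finite (Proposition \ref{points}).

The proof in \cite{G} uses $K$-theory with a modulus on $\Pb^N$, twisted cotangent bundles,
quotient stacks, bifiltered modules and an inductive choice of higher homotopies. We need
none of these. The point is that strict admissibility is an \emph{open} condition on tuples
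of covectors. The universal parameter spaces are therefore smooth, and ordinary
$\Ab^1$-invariance can be applied to them before $A$ enters.

The passage from a section of $T^*X\setminus S$ to a class with supports is Patel's.
Gluing forms by linear homotopies and Zariski descent is Groechenig's idea, sketched for
$A=k$ in \cite[\S3.1]{G}. The diagram we use for it is an algebraic version of Segal's space
of a covering \cite[\S4]{Se}. To our knowledge, the use of universal parameter spaces here and
Theorem \ref{counter} are new. We make no claim about the other two results of \cite{G},
the epsilon connection and the comparison with \cite{BBE}.

Theorem \ref{main} is proved in Sections \ref{recall} and \ref{tuples}.
Section \ref{example} proves Theorem \ref{counter} and is independent of them.

\medskip
\noindent\textit{Conventions.} Limits and fibres of spectra are meant in the
$\infty$-categorical sense, and pullbacks are derived. We use right $D$-modules, with
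de Rham complex in degrees $[-n,0]$. The spectrum $\Kb(Y,T)$ is the non-connective
$K$-theory of perfect complexes on $Y$ supported on $T$.

\section{Recollections on $K$-theory and $D$-modules}\label{recall}

\subsection{Standard properties of $K$-theory}

Let $Y$ be quasi-compact and quasi-separated, and let $H$ be $\Kb$ or $KH$. Besides
additivity, we use the following results of Quillen \cite{Q}, Thomason--Trobaugh \cite{TT}
and Weibel \cite{W}.
\begin{itemize}
\item[(K1)] If $T\subset Y$ is closed with quasi-compact complement, then $H(Y,T)$ is the
fibre of $H(Y)\to H(Y\setminus T)$.
\item[(K2)] For a finite covering by quasi-compact opens $Y_i$, we have
$H(Y)\simeq\lim_IH(Y_I)$.
\item[(K3)] We always have $KH(Y)\simeq KH(Y\times\Ab^r)$. If $Y$ is regular, noetherian and
separated, then $\Kb(Y,T)\simeq KH(Y,T)$ is the $K$-theory of coherent sheaves supported on
$T$, and pullback to a vector bundle over $Y$ is an equivalence.
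\item[(K4)] If all objects of an abelian category $\Cc$ have finite length, then the functors
$P\mapsto P\otimes_{\End(L)}L$ induce $\bigoplus_LK(\End(L))\simeq K(\Cc)$. Here $L$ runs
through the isomorphism classes of simple objects.
\end{itemize}
The spectrum in (K4) is unchanged if one uses non-connective $K$-theory, or bounded
complexes with cohomology in $\Cc$ \cite{AGH}.

\subsection{The associated graded}\label{graded}

Holonomic modules have finite length and finite-dimensional endomorphism algebras
\cite[Chapter 3]{HTT}. By (K4), morphisms out of $K(\Cc)$, and homotopies between them, can
be constructed for one simple module at a time. This gives a direct description of Patel's
associated graded map.

Let $L$ be a simple holonomic module with singular support $S$, and put $\Lambda=\End(L)$.
Choose a coherent $\Oo_X$-submodule $L_0$ generating $L$. Since $\dim_k\Lambda<\infty$, the
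formula $F_jL=\Lambda L_0\cdot F_jD_X$ defines a good filtration which is stable under
$\Lambda$. So $\Lambda$ acts on the coherent sheaf $\gr L$ on $T^*X$, and the exact functor
$P\mapsto P\otimes_\Lambda\gr L$ defines
\[
Q_L\colon K(\Lambda)\to\Kb(T^*X,S).
\]
The map $M\mapsto0^*\gr M$ in Theorem \ref{main} is the sum of the maps
$0^*\circ Q_L\colon K(\Lambda)\to\Kb(X)$. The next lemma is classical; compare \cite{P}.

\begin{lemma}\label{dR}
If $X$ is proper, then $R\Gamma\circ0^*\circ Q_L\simeq R\Gamma_{dR}$ as maps
$K(\Lambda)\to K(k)$.
\end{lemma}

\begin{proof}
Filter the de Rham complex by $F_j\DR(L)^{-i}=F_{j-i}L\otimes\bigwedge^iT_X$. The associated
graded is the Koszul complex computing $0^*\gr L$. Its cohomology is $\Oo_X$-coherent, so
$\gr_j\DR(L)$ is acyclic for $j\gg0$. Hence $F_j\DR(L)\to\DR(L)$ is a quasi-isomorphism for
$j\gg0$. Thus $R\Gamma_{dR}(X,L)$ has a finite filtration by perfect complexes of
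$\Lambda$-modules, whose graded pieces add up to $R\Gamma(X,0^*\gr L)$. Now apply additivity.
\end{proof}

\section{Epsilon factors for tuples of $1$-forms}\label{tuples}

\subsection{Parameter spaces}

We place ourselves in one of the cases (a)--(c). Put $V=T^*X$, and let $S\subset V$ be
admissible, strictly so in case (b). Let $V^I$ be the $I$-fold fibre power of $V$ over $X$,
and let $\Delta^I\subset\Ab^I_k$ be the affine space $\sum\lambda_i=1$.

\begin{lemmadef}\label{W}
The maps $(\nu_i)_{i\in I}$ have factorisations $U_{I,A}\to W_I\to V^I$, contravariantly
functorial in $I$, with the following properties.
\begin{itemize}
\item[(i)] The map $W_I\times\Delta^I\to V$, $(v,\lambda)\mapsto\sum\lambda_iv_i$, avoids $S$.
\item[(ii)] The map $H(W_I)\to H(W_I\times\Ab^r)$ is an equivalence for all $r$.
\end{itemize}
\end{lemmadef}

\begin{proof}
In cases (a) and (c), take $W_I=U_{I,A}$ and use (K3). In case (b), consider
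\[
\Big\{(v,[\lambda])\ :\ \sum\lambda_iv_i\in S\Big\}\subset V^I\times\Pb^{|I|-1}.
\]
This subset is well defined and closed, as $S$ is a closed cone. Its image in $V^I$ is
closed because projective space is proper. Let $W_I$ be the open complement of the image.
It satisfies (i) by definition, and (ii) because it is smooth over $k$. For $J\subset I$,
the projection $V^I\to V^J$ maps $W_I$ into $W_J$. Strict admissibility says that
$U_{I,A}$ maps into $W_I$.
\end{proof}

\subsection{Gluing}

Let $\Pc$ be the set of pairs $(J,I)$ with $J\subset I$, ordered by
\[
(J,I)\le(J',I')\iff J\subset J'\subset I'\subset I.
\]
Such a relation gives a map $W_I\to W_{I'}$ and a face inclusion $\Delta^J\to\Delta^{J'}$.
Neither changes the sum $\sum_{j\in J}\lambda_jv_j$. We therefore have morphisms of strictly
commutative $\Pc$-diagrams of $X$-schemes
\begin{equation}\label{zigzag}
V\setminus S\ \xleftarrow{\ \sum\lambda_jv_j\ }\ W_I\times\Delta^J\ \longrightarrow\ W_I
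\ \longleftarrow\ U_{I,A}\ \longrightarrow\ U_A,
\end{equation}
in which the two outer diagrams are constant.

\begin{proposition}\label{phi}
There is a morphism $\phi_{\unu,A}\colon\Kb(V,S)\to H(X_A,Z_A)$ lying over
$0^*\otimes_kA\colon\Kb(V)\to H(X_A)$.
\end{proposition}

\begin{proof}
Apply $H$ to \eqref{zigzag} and take limits over $\Pc^{\mathrm{op}}$. This gives morphisms of
spectra under $H(X)$,
\[
H(V\setminus S)\to\lim H(W_I\times\Delta^J)\xleftarrow{\ \simeq\ }\lim H(W_I)
\to\lim H(U_{I,A})\xleftarrow{\ \simeq\ }H(U_A).
\]
The first backward arrow is an equivalence by Lemma-Definition \ref{W}(ii). The second is
one by (K2), provided that restriction along $(J,I)\mapsto I$ does not change limits. By the
cofinality criterion \cite[Theorem 4.1.3.1]{Lu}, this holds if for each $I_0$ the poset
$\{(J,I)\in\Pc:I\subset I_0\}$ is contractible. It is contracted by the natural inequalities
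\[
(J,I)\ge(J,I_0)\le(I_0,I_0).
\]

We obtain a morphism $\unu^*\colon H(V\setminus S)\to H(U_A)$ under $H(X)$. In other words,
with $\pi\colon V\to X$ the projection, we have a commutative diagram
\[
\begin{CD}
H(V) @<{\pi^*}<< H(X) @>{\otimes_kA}>> H(X_A)\\
@VVV @VVV @VVV\\
H(V\setminus S) @= H(V\setminus S) @>{\unu^*}>> H(U_A).
\end{CD}
\]
By (K3), $\pi^*$ is an equivalence with inverse $0^*$, and $H(V,S)\simeq\Kb(V,S)$. By (K1),
passing to vertical fibres gives $\phi_{\unu,A}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (K4) it suffices to treat the summand of a simple object $L\in\Cc$. Let $S$ be its singular
support. In cases (a)--(c) we set
\[
\Ec_{\unu,A}=\phi_{\unu,A}\circ Q_L.
\]
This lifts $(0^*\circ Q_L)\otimes_kA$ by Proposition \ref{phi}. It is compatible with base
change because \eqref{zigzag} is functorial in $A$.

Case (d) follows from (a) by a non-canonical specialisation. We may assume $A\ne0$.
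Admissibility of $S$ means that finitely many $A$-schemes of finite presentation are empty.
Hence $\unu$ is defined, and $S$ is admissible, over a finitely generated subalgebra
$A_0\subset A$. By the Nullstellensatz there is a $k$-homomorphism $A_0\to k$. Apply (a) to
the resulting tuple over $k$ and extend scalars to $A$. This again lifts
$(0^*\circ Q_L)\otimes_kA$.

Finally, let $X$ be proper. Then $R\Gamma$ factors through $H(X_A)$ and commutes with
$\otimes_kA$. In all four cases Lemma \ref{dR} gives
\[
R\Gamma\circ\Ec_{\unu,A}\simeq(R\Gamma\circ0^*\circ Q_L)\otimes_kA
\simeq R\Gamma_{dR}\otimes_kA.\qedhere
\]
\end{proof}

\begin{rmk}
Evaluating at $(\{i\},\{i\})\in\Pc$ shows that $\unu^*$ restricts to $\nu_i^*$ on $U_{i,A}$.
For $m=1$ and $A=k$, the map $\phi_{\unu,A}$ is thus Patel's. The diagram \eqref{zigzag}
commutes with \'etale base change on $X$. Hence $\phi_{\unu,A}(\gr L)$ depends only on
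$\gr L$ and $\unu$ over a neighbourhood of $Z$.
\end{rmk}

\subsection{Factorisation over points}

If $Z$ is finite, then $\Kb(X_A,Z_A)=\bigoplus_{x\in Z}\Kb(X_A,x_A)$. For $H=\Kb$, applying
$\det R\Gamma$ to the components of $\Ec_{\unu,A}(M)$ gives graded $A$-lines
$\varepsilon_{\unu,x}(M)$. For proper $X$, Theorem \ref{main} then yields
\[
\det R\Gamma_{dR}(X,M)\otimes_kA\simeq\bigotimes_{x\in Z}\varepsilon_{\unu,x}(M).
\]
Strictness is no obstacle to such a factorisation.

\begin{proposition}\label{points}
Let $X$ be quasi-projective. Every holonomic module is strictly admissible for some
$(U_i,\nu_i)_{i=1}^n$ over $k$ with $Z$ finite.
\end{proposition}

\begin{proof}
Let $S$ be the singular support. Choose a very ample $\mathcal L$ with
$\Omega^1_X\otimes\mathcal L$ globally generated, and take general members
$\eta_1,\dots,\eta_n$ of a finite-dimensional generating space of sections. Since $S$ has
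codimension $n$, the condition $\sum_{i\le r}\lambda_i\eta_i(x)\in S\otimes\mathcal L$ defines
a closed subset of $X\times\Pb^{r-1}$ of dimension at most $r-1$. Let $B_r$ be its image in
$X$. Take general sections $f_1,\dots,f_n$ of $\mathcal L$, and put $\nu_r=\eta_r/f_r$ on
$U_r=\{f_r\ne0\}\setminus B_r$. Strict admissibility holds because $U_I$ misses $B_{\max I}$.
The set $Z$ lies in the union of $\{f_1=\dots=f_n=0\}$ and the sets
$B_r\cap\{f_1=\dots=f_{r-1}=0\}$, all of which are finite.
\end{proof}

\section{A counterexample}\label{example}

Let $k=\mathbb C((z))$. This field is uncountable, its finite extensions are the fields
$\mathbb C((z^{1/d}))$, and its Brauer group vanishes. We construct $X$, $Z$ and $A$ such that
every class supported on $Z_A$ has Euler characteristic divisible by $3$, while
$\chi(X)\equiv1\pmod3$. We then construct a tuple for which $\omega_X$ is admissible.

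\subsection{The base ring}

The curve $1+x+y+2xy=0$ in $\Pb^1\times\Pb^1$ is transversal to the rulings and misses the
four corners $\{0,\infty\}^2$. Its preimage $\Gamma\subset Y_0=\Pb^1\times\Pb^1$ under
$(s,t)\mapsto(x,y)=(zs^3,zt^3)$ is therefore smooth. It has bidegree $(3,3)$, so it is
geometrically connected of genus $4$.

Every closed point of $\Gamma$ has degree divisible by $3$. Indeed, over
$\mathbb C((z^{1/d}))$ with $3\nmid d$, neither $zs^3$ nor $zt^3$ can have valuation $0$, so
$(x,y)$ would specialise to a corner. As $\mathrm{Br}(k)=0$, it follows that the component
$\Pic^j_\Gamma$ of the Picard scheme has no $k$-point if $3\nmid j$.

Consider all $k$-morphisms $\psi\colon\Gamma\to\Pic^j_\Gamma$ with $3\nmid j$. They are
non-constant, so their differentials
$d\psi\in H^0(\Gamma,\Omega^1)\otimes H^1(\Gamma,\Oo)$ are non-zero. Only countably many
differentials occur, since over $\bar k$ each $\psi$ comes, up to translation, from an
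endomorphism of the Jacobian. Choose a closed point $p\in\Gamma\cap\Ab^2$ at which none of them
vanishes. Then choose $\mu\in k^\times$ such that
\begin{equation}\label{mu}
d\psi_2(p)\ne\mu\,d\psi_1(p)\qquad\text{for all such }\psi_1,\psi_2.
\end{equation}
Put $R=\Oo_{\Gamma,p}$ and
\[
B=\{(g_1,g_2)\in R\times R: g_1(p)=g_2(p)\},\qquad
A=\{(g_1,g_2)\in B: dg_2(p)=\mu\,dg_1(p)\}.
\]
These are the noetherian local rings obtained by gluing two copies of $R$ along
$R/\mathfrak m_R$ and $R/\mathfrak m_R^2$ respectively: a node and a tacnode. They have the same
field-valued points. Both projections $A\to R$ are surjective, and
$\mathfrak m_AB\subset A$ by the Leibniz rule.

\begin{lemma}\label{pic}
Every line bundle on $\Gamma_A$ has degree divisible by $3$.
\end{lemma}

\begin{proof}
A line bundle of degree $j$ gives an $A$-point of $\Pic^j_\Gamma$. The two resulting $R$-points
extend to morphisms $\psi_1,\psi_2\colon\Gamma\to\Pic^j_\Gamma$ with
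$d\psi_2(p)=\mu\,d\psi_1(p)$. By \eqref{mu}, $3\mid j$.
\end{proof}

\subsection{The surface}

Let $C$ be the genus $2$ curve $w^2=s^6-1$, and let $\gamma\colon X_0=C\times C\to Y_0$ be the
natural map of degree $4$. Let $\omega_1,\omega_2$ be the pullbacks of $ds/w$ from the two
factors. They vanish exactly over $s=\infty$ and $t=\infty$ respectively. For $(a,b)\in\Ab^2$,
the regular form
\[
\theta_{a,b}=(s-a)\omega_1+(t-b)\omega_2
\]
vanishes exactly on $\gamma^{-1}(a,b)$. In particular we have a form $\theta_p$ over $k(p)$.
After rescaling $\omega_2$, we may assume that $\theta_p$ pulls back to a non-zero form on every
component of the curve $\gamma^{-1}(\Gamma)_{k(p)}$. Indeed, $(t-t(p))\omega_2$ does, so each
component excludes at most one scalar.

Choose six closed points $q\in\Gamma\cap\Ab^2$ satisfying the following conditions, each of
which excludes finitely many points:
\begin{itemize}
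\item $\gamma$ is \'etale over $q$;
\item the pullback of $\theta_p$ to $\gamma^{-1}(\Gamma)_{k(p)}$ has no zero over $q$;
\item $q$ and $p$ have different images under both projections to $\Pb^1$.
\end{itemize}
Their total degree $d$ is a multiple of $3$, and $d\ge18$.

Blow up these points, and then blow up the points where the exceptional curves meet the strict
transform of $\Gamma$. Call the result $Y$. Let $F\subset Y$ be the second exceptional divisor,
$E$ the strict transform of the first, and write $\Gamma$ also for its own strict transform.
Then $\Gamma\cap E=\emptyset$ and $\Gamma^2=18-2d\le-18$. We set
\[
X=X_0\times_{Y_0}Y\xrightarrow{\ \gamma\ }Y,\qquad Z=\gamma^{-1}(\Gamma\sqcup E).
\]
Geometrically, $X$ arises from $X_0$ by $8d$ point blow-ups. It is therefore smooth and
projective, and
\begin{equation}\label{chi}
\rk R\Gamma_{dR}(X,\omega_X)=\chi(X)=4+8d\equiv1\pmod3.
\end{equation}

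\begin{lemma}\label{index}
Every class in the image of $K_0(X_A,Z_A)\to K_0(A)$ has rank divisible by $3$.
\end{lemma}

\begin{proof}
Pushing forward along the finite flat map $\gamma$, we reduce to a perfect complex $\Fc$ on
$Y_A$ supported on $E_A$ or on $\Gamma_A$.

In the first case we compute the rank over a generic point of $A$, with residue field
$k(\Gamma)$. Each component of $E$ is defined over one of the fields $k(q)$. By d\'evissage the
rank is an integral combination of the degrees $[k(q):k]$, because $k(q)\otimes_kk(\Gamma)$ is a
field.

For the second case, note that every infinitesimal neighbourhood of $\Gamma$ in $Y$ admits a
retraction $\rho$ onto $\Gamma$. The successive obstructions lie in
$H^1(\Gamma,T_\Gamma\otimes\Oo(-r\Gamma))$ for $r\ge1$, and these groups vanish since the line
bundles have degree at least $12>2\cdot4-2$. As $A$ is noetherian, $\Fc$ is the direct image of
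a bounded coherent complex $\Fc'$ on the base change of one such neighbourhood
\cite[\S2]{Or}. The complex $\mathcal G=\rho_*\Fc'$ on $\Gamma_A$ is bounded and coherent, and
agrees with $\Fc$ as a complex of sheaves of $A$-modules. It thus has finite Tor-dimension over
$A$, and is perfect because $\Gamma$ is smooth. By Riemann--Roch,
\[
\rk R\Gamma(\Fc)=\rk R\Gamma(\mathcal G)=\deg\det\mathcal G-3\rk\mathcal G,
\]
and Lemma \ref{pic} applies.
\end{proof}

\subsection{The forms}

\begin{lemma}\label{forms}
For every finite affine open covering $U=X\setminus Z=\bigcup U_i$, there is a tuple $\unu$ over
$A$ for which the zero section of $T^*X$ is admissible.
\end{lemma}

\begin{proof}
The scheme $U_B$ consists of two branches $U_R$, glued along the special fibre $U_{k(p)}$. Let
$\sigma,\tau\in R$ be the restrictions of $s,t$. Choose $\sigma'\ne\sigma$ and $\tau'\ne\tau$ in
$R$ such that $a=(\sigma',\sigma)$ and $b=(\tau,\tau')$ belong to $A$. Embedding $R$ diagonally in
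$B$, we define
\[
\alpha=\theta_{a,b}\ \text{ on }U_A,\qquad\beta=\theta_{\sigma,\tau}\ \text{ on }U_B.
\]
Both restrict to $\theta_p$ on the special fibre. Let $N$ be the pullback to $U_B$ of the divisor
$\{s=\infty\}+\{t=\infty\}+F$.

\emph{Zeros.} Since $(\sigma,\tau)$ lies on $\Gamma$, the form $\beta$ has no zero outside
$\gamma^{-1}(F)$. The form $\alpha$ has no zero on $N$ or on the special fibre. This is clear
outside $\gamma^{-1}(F)$. Near a point of $X_0$ over some $q$, take local coordinates $x,y$ with
$\gamma^{-1}(\Gamma)=\{y=0\}$, and write $\alpha=P\,dx+P'\,dy$. The corresponding part of
$\gamma^{-1}(F)\cap U$ is the line $x=0$ in the chart $y=x^2y'$. Along it, $\alpha$ has the value
$P(0,0)\,dx$. By the choice of $q$, the element $P(0,0)$ of a finite $A$-algebra is invertible
modulo $\mathfrak m_A$, hence invertible.

\emph{Dependence.} Let $D_1$ be the divisor $t=\tau$ on the first branch, and $D_2$ the divisor
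$s=\sigma$ on the second. They could only meet over $p$, so they are disjoint in $U_B$. They miss
$\gamma^{-1}(F)$ by the choice of the points $q$. On the first branch,
\[
\alpha=\beta+(\sigma-\sigma')\omega_1,\qquad
\alpha\wedge\beta=(\sigma-\sigma')\,\omega_1\wedge(t-\tau)\omega_2,
\]
and similarly on the second. Hence $\alpha$ and $\beta$ are linearly independent outside the
special fibre, $N$, $D_1$ and $D_2$.

\emph{The tuple.} Let $e_1$ be a uniformiser of $R$, put $e_2=\mu e_1$, and let
$e=(e_1,e_2)\in\mathfrak m_A$. The formulae
\[
\frac{\sigma'-\sigma}{e_1}\cdot\frac1{s-\sigma}\quad\text{on }D_1,\qquad
\frac{\tau'-\tau}{e_2}\cdot\frac1{t-\tau}\quad\text{on }D_2
\]
define a section of $\Oo(-N)|_{D_1\sqcup D_2}$. Indeed, the first factors lie in $R$; the
function $s-\sigma$ has no zero on $D_1$; and $D_1$ meets $N$ only along $s=\infty$. The same
reasoning applies to $D_2$. On the affine scheme $U_{i,B}$, extend this section to a section $g_i$
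of $\Oo(-N)\subset\Oo$, and put
\[
\nu_i=\alpha+e\,g_i\,\beta.
\]
This form is defined over $A$, because $eB\subset A$.

At a geometric point of $U_{I,A}$, an affine combination of the $\nu_i$ equals
$\alpha+e(\sum\lambda_ig_i)\beta$. On the special fibre and on $N$, this is $\alpha\ne0$. On $D_1$
we have $\beta=(s-\sigma)\omega_1$, so it is $\alpha+(\sigma'-\sigma)\omega_1=\beta\ne0$, and
likewise on $D_2$. Everywhere else it is non-zero because $\alpha$ and $\beta$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The singular support of $\omega_X$ is the zero section, so $\omega_X$ is admissible for the tuple
of Lemma \ref{forms}. Now compare \eqref{chi} with Lemma \ref{index}.
\end{proof}

\begin{thebibliography}{AGH}
\bibitem[AGH]{AGH} B.~Antieau, D.~Gepner, J.~Heller, \emph{$K$-theoretic obstructions to bounded
$t$-structures}, Invent. Math. 216 (2019).
\bibitem[Be]{Be} A.~Beilinson, \emph{Topological $\mathcal E$-factors}, Pure Appl. Math. Q. 3
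(2007).
\bibitem[BBE]{BBE} A.~Beilinson, S.~Bloch, H.~Esnault, \emph{$\varepsilon$-factors for
Gauss--Manin determinants}, Mosc. Math. J. 2 (2002).
\bibitem[G]{G} M.~Groechenig, \emph{Higher de Rham epsilon factors}, arXiv:1807.03190.
\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi, T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and
representation theory}, Progr. Math. 236, Birkh\"auser, 2008.
\bibitem[La]{La} G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations
fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).
\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton, 2009.
\bibitem[Or]{Or} D.~Orlov, \emph{Formal completions and idempotent completions of triangulated
categories of singularities}, Adv. Math. 226 (2011).
\bibitem[P]{P} D.~Patel, \emph{De Rham $\mathcal E$-factors}, Invent. Math. 190 (2012).
\bibitem[Q]{Q} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341,
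Springer, 1973.
\bibitem[Se]{Se} G.~Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES 34
(1968).
\bibitem[TT]{TT} R.~Thomason, T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of
derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990.
\bibitem[W]{W} C.~Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. 83 (1989).
\end{thebibliography}

\end{document}
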